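\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\M{\textsc{Multicut}}
\def\CM{\textsc{\#Multicut}}
\def\PR{\textsc{Profile}}

\begin{document}

\title{Counting Multicuts is FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{multicut} of a graph $G$ on $n$ vertices, for a set $R$ of vertex pairs, is a set of vertices meeting every path between the two vertices of a pair. We prove that the multicuts of size at most $k$ can be counted exactly in time $f(k)n^c$. More generally, we build in this time a monotone arithmetic circuit whose monomials are these multicuts. We also show that they are first-order definable in a structure of bounded twin-width, so that every first-order question about them is fixed-parameter tractable. The same results hold for edge-multicuts.
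\end{abstract}

\maketitle

\section{Introduction}

Finding one solution of a problem can be much easier than describing all of them. A minimum $st$-cut comes from a flow computation, but counting minimum $st$-cuts is \#P-complete~\cite{PB}. The same gap appears in parameterized complexity. A problem is \emph{fixed-parameter tractable} (FPT) for a parameter $k$ if it can be solved in time $f(k)n^c$, with $f$ computable and $c$ constant. Finding a path on $k$ vertices is FPT, whereas counting such paths is \#W[1]-hard~\cite{FG}.

This paper settles the corresponding question for multicuts. Let $G$ be a graph and let $R$ be a set of pairs of distinct vertices. These pairs are the \emph{requests}, and their ends are the \emph{terminals}. A \emph{multicut} is a set $Z$ of vertices which meets every path joining the two ends of a request. It may contain terminals. Bousquet, Daligault and Thomass\'e~\cite{BDT} and Marx and Razgon~\cite{MR} proved that \M{}, which asks for a multicut of size at most $k$, is FPT. We consider the following problem.

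\begin{quote}
\CM{}:\\
\textbf{Input}: A graph $G$, a set of requests $R$, an integer $k$.\\
\textbf{Parameter}: $k$.\\
\textbf{Output}: The number of multicuts of size at most $k$.
\end{quote}

The authors of~\cite{BDT} asked for an order which would give a better understanding of the structure of multicuts. We provide a linear order on the vertices which serves all the multicuts of size at most $k$ at once. It yields two descriptions of this family. For the first one, associate a variable $x_v$ to each vertex $v$, write $x^Z=\prod_{v\in Z}x_v$, and set
$$M_k(G,R)=\sum_{Z\text{ multicut},\ |Z|\leq k}x^Z .$$
A \emph{monotone circuit} computes a polynomial from the variables and the constants $0$ and $1$, using additions and multiplications.

\begin{theorem}\label{main}
A monotone circuit for $M_k(G,R)$ can be built in time $f(k)n^c$. In particular, \CM{} is FPT. The same holds for the sum over the inclusion-minimal multicuts $Z$ of size at most $k$ such that $G[Z]$ is isomorphic to a member of a given set $\mathcal G$ of graphs.
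\end{theorem}

\begin{theorem}\label{logic}
One can compute in time $f(k)n^c$ a binary structure $\mathbb A$ whose universe contains $V(G)$, together with a contraction sequence whose width is bounded in terms of $k$, with the following property. There is a first-order formula $\mu$, depending only on $k$, such that for all vertices $z_1,\dots ,z_k$, the set $\{z_1,\dots ,z_k\}$ is a multicut if and only if $\mathbb A\models \mu(z_1,\dots ,z_k)$.
\end{theorem}

Let us compare this with earlier work. When the number of requests is also a parameter, counting follows from the treewidth reduction of Marx, O'Sullivan and Razgon~\cite{MOR}, who used it to find multicuts inducing a graph of a hereditary class. Gottlob and Lee~\cite{GL} treated instances in which the graph formed by the edges and the requests has bounded treewidth. For the parameter $k$ alone, Daligault et al.~\cite{DPPT} reduced the decision problem to graphs $G$ of bounded treewidth. Lokshtanov et al.~\cite{LPSSZ} showed how to find a stable multicut, and Kim et al.~\cite{KMPSW} solved the weighted problem by flow-augmentation. Chu et al.~\cite{CLLPTX} recently gave a $k^{O(k)}n^c$ algorithm for the decision problem.

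These algorithms for the parameter $k$ do not count. Either they replace a solution by a better one, or they cover the solutions by overlapping families. To our knowledge, the complexity of \CM{} was open. Theorem~\ref{main} also gives a single deterministic proof of tractability for the plain, weighted and stable versions. It does not improve their running times: our function $f$ is a tower of exponentials of constant height.

The main obstacle is that one cannot reduce to few requests. Consider a path $a_n\dots a_1\,y\,b_1\dots b_n$ with the requests $a_ib_{n+1-i}$. Removing any request creates a new multicut of size at most two. These requests are however very regular, since they form a staircase along the path. We show that some regularity of this kind can always be enforced.

The proof goes as follows. In Section~\ref{sec:irr} we give two configurations in which a request or a vertex can be removed without losing any solution. In Section~\ref{sec:red} we list the vertices along a tour of a spanning tree of bounded degree. A multicut breaks this list into a bounded number of connected intervals. We prove that a large grid, formed by the edges or by the requests in this order, contains one of our two configurations. Once there is no such grid, \M{} becomes a problem about choosing a few points on a line, which we solve in Section~\ref{sec:dp}. Section~\ref{sec:cons} concludes the proofs and gives the applications.

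Several ingredients come from other works. Lemma~\ref{exposed} is a variant of the tool used to discard requests in~\cite{BDT,DPPT}. Tours of low-degree trees are used for connectivity under vertex failures by Duan and Pettie~\cite{DP}. The merging of intervals, and the kind of dynamic programming that we run on it, are due to Guillemot and Marx~\cite{GM}. The idea of finding an irrelevant element in a grid in order to bound twin-width was brought to cut problems by Hatzel et al.~\cite{HJL}, for directed multicuts with three requests.

\section{Preliminaries}\label{sec:pre}

Graphs are simple, and $k\geq 1$. A set of vertices is \emph{small} if its size is at most $k$. A quantity is \emph{bounded} if it is at most a computable function of $k$. We write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$, and $N[D]=D\cup N(D)$.

\emph{Connectivity.} We can assume that $G$ is connected. Indeed, add a vertex $a$ adjacent to all vertices, a vertex $a'$ adjacent only to $a$, and the request $aa'$, and increase $k$ by one. A set $Z\subseteq V(G)$ is a (minimal) multicut of the old instance if and only if $Z\cup\{a\}$ is a (minimal) multicut of the new one. So we recover the old polynomials by setting $x_a=1$ and $x_{a'}=0$, after adding a universal vertex to every graph of $\mathcal G$. For Theorem~\ref{logic}, we mark $a$ with a unary predicate.

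\emph{The cutset.} Using~\cite{BDT,MR}, we compute a minimal small multicut $Y$. If there is none, our theorems are trivial. The set $Y$ is used as follows: \emph{if a component of $G\setminus Z$ contains both ends of a request, then it contains a vertex of $Y$.}

\emph{Reductions.} A request $r$ is \emph{irrelevant} if every small multicut of $R\setminus r$ is a multicut of $R$. Deleting it leaves the family of small multicuts unchanged.

A vertex $v$ is \emph{irrelevant} if it is not a terminal and belongs to no minimal small multicut. We then \emph{bypass} $v$: we add the missing edges between its neighbors and we delete it. Let $G'$ be the resulting graph, which is connected. A small set $Z$ is a multicut of $G$ if and only if $Z\setminus v$ is one, since a multicut contains a minimal multicut. Moreover, $Z\setminus v$ is a multicut of $G$ if and only if it is a multicut of $G'$. We remember which edges are original and which were added.

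Both operations preserve the minimal small multicuts, and in particular $Y$. We say that we \emph{reduce the instance} when we perform one of them in FPT time. This can happen at most $|R|+|V(G)|$ times.

\section{Irrelevant requests and irrelevant vertices}\label{sec:irr}

\subsection{Exposed vertices}

We use important separators~\cite{Marx,CLL} in the following form. Given nonadjacent vertices $y,t$ and an integer $p$, one can compute in time $4^pn^{O(1)}$ at most $4^p$ vertex sets of size at most $p$ which avoid $y$ and $t$ and separate them. For every such separator $S_0$ of size at most $p$, the component of $y$ after deleting $S_0$ is contained in its component after deleting one of the computed sets.

\begin{lemma}\label{exposed}
Let $y$ be a vertex, let $(w_i)_{i\in I}$ be a family of vertices, possibly with repetitions, and let $\ell$ be bounded. We can compute in FPT time at most $4^{k+\ell}$ vertex sets $D$, each satisfying
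$$|N(D)|+|\{i:w_i\in D\}|\leq k+\ell,$$
with the following property. If $Z$ is small, $y\notin Z$, and the component $C$ of $y$ in $G\setminus Z$ contains $w_i$ for at most $\ell$ indices $i$, then $C$ is contained in one of the sets $D$.
\end{lemma}

\begin{proof}
Add a vertex $t$ and, for each $i\in I$, a vertex $\hat w_i$ adjacent to $w_i$ and $t$. Compute the separators above with $p=k+\ell$. For each of them, say $S$, let $D$ be the component of $y$ after deleting $S$. It contains no $\hat w_i$, since these vertices are adjacent to $t$. Hence $S$ contains $N_G(D)$, as well as every $\hat w_i$ with $w_i\in D$. This gives the inequality. Finally, $Z\cup\{\hat w_i:w_i\in C\}$ separates $y$ from $t$, has size at most $k+\ell$, and leaves $C$ as the component of $y$.
\end{proof}

An index $i$ is \emph{$\ell$-exposed from $y$} if $w_i$ belongs to one of the sets $D$. There are at most
$$h(\ell):=(k+\ell)4^{k+\ell}$$
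such indices. If $i$ is not one of them and $Z$ is small, then a component of $G\setminus Z$ containing $y$ and $w_i$ contains $w_j$ for more than $\ell$ indices $j$.

\subsection{Unbreakable sets}

A set $W$ is \emph{$q$-unbreakable} if, for every small $Z$, every component of $G\setminus Z$ contains either at most $q$ vertices of $W$, or all but at most $q$ of them. In this section $q$ is bounded.

\begin{lemma}\label{terminals}
Given a $q$-unbreakable set of more than $2k\,h(q+2)$ terminals, we can reduce the instance.
\end{lemma}

\begin{proof}
For each terminal $t_i$ of the set, choose a request $t_it'_i$. Apply Lemma~\ref{exposed} with $\ell=q+2$, from each $y\in Y$, to both families $(t_i)$ and $(t'_i)$. Some index $i$ is never exposed. We show that $t_it'_i$ is irrelevant.

Otherwise some small $Z$ cuts all the other requests, while a component $C$ of $G\setminus Z$ contains $t_i$ and $t'_i$. This component contains a vertex of $Y$. Hence it contains more than $q$ of the vertices $t_j$, and therefore all but at most $q$ of them. It also contains $t'_j$ for at least $q+3$ indices $j$. Thus $C$ contains both $t_j$ and $t'_j$ for at least three indices. At most two indices have chosen the request $t_it'_i$, so another request is not cut, a contradiction.
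\end{proof}

We now drop the assumption that the vertices are terminals.

\begin{lemma}\label{unbreakable}
There is a bounded number $b(q)>k+q$ such that, given a $q$-unbreakable set $W$ of size at least $b(q)$, we can reduce the instance.
\end{lemma}

\begin{proof}
Let $m=2k\,h(q+k+2)+1$ and $b(q)=m(h(q)+1)+2q+1$. Let $T$ be the set of terminals.

Assume first that there are $m$ vertex-disjoint paths from $T$ to $W$. A small set meets at most $k$ of them, and each of the others lies in one component after its deletion. Hence the ends in $T$ of these paths form a $(q+k)$-unbreakable set, and Lemma~\ref{terminals} applies.

Otherwise Menger's theorem gives a set $S$ of fewer than $m$ vertices which meets every path from $T$ to $W$, including the paths with a single vertex. Apply Lemma~\ref{exposed} to $W$ with $\ell=q$, from each vertex of $S$. The sets $N[D]$ obtained in this way contain at most $m\,h(q)$ vertices of $W$ in total. So we can choose $v\in W\setminus S$ outside all of them. We show that $v$ is irrelevant. It is not a terminal, since $T\cap W\subseteq S$.

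Assume that $v$ belongs to a minimal small multicut $Z$. Then some path $P$ joining the ends of a request meets $Z$ only in $v$. The two halves of $P\setminus v$ lie in distinct components $C,C'$ of $G\setminus Z$, both adjacent to $v$. Each half contains a vertex of $S$, since together with $v$ it is a path from $T$ to $W$. As $|W|>2q$, one of the two components, say $C$, contains at most $q$ vertices of $W$. Hence $C$ is contained in one of the sets $D$, and $v\in N[D]$, a contradiction.
\end{proof}

\subsection{Grids of requests}

\begin{lemma}\label{reqgrid}
Let $N>2k\,h(q+1)$, and let $u_{ij}v_{ij}$, for $1\leq i,j\leq N$, be distinct requests. Assume that for every small $Z$ and every component $C$ of $G\setminus Z$:
\begin{enumerate}
\item for all but at most $q$ indices $i$, the component $C$ contains all or none of $u_{i1},\dots ,u_{iN}$,
\item for all but at most $q$ indices $j$, the component $C$ contains all or none of $v_{1j},\dots ,v_{Nj}$.
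\end{enumerate}
Then we can reduce the instance.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{exposed} with $\ell=q+1$, from each $y\in Y$, to the families $(u_{ii})$ and $(v_{ii})$. Some index $s$ is never exposed. Let $Z$ be small, and assume that a component $C$ of $G\setminus Z$ contains $u_{ss}$ and $v_{ss}$. Since $C$ meets $Y$, it contains $u_{ii}$ for at least $q+2$ indices $i$. By the first assumption, there is $i\neq s$ such that $C$ contains all of $u_{i1},\dots ,u_{iN}$. Similarly, there is $j\neq s$ such that $C$ contains all of $v_{1j},\dots ,v_{Nj}$. So $Z$ does not cut $u_{ij}v_{ij}$ either. This proves that $u_{ss}v_{ss}$ is irrelevant.
\end{proof}

\section{Reducing \M{} to \PR{}}\label{sec:red}

\subsection{Profiles}

A \emph{word} is a finite sequence $L$ of \emph{positions}, together with a set of \emph{arcs}. Each arc goes from a position to a later one and has one of four colors.

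A set $P$ of $p$ positions divides $L$ into \emph{cells} numbered from $0$ to $2p$. Cell $2i-1$ is the $i$-th element of $P$. The even cells are the possibly empty intervals before, between and after these elements. The \emph{profile} of $P$ consists of $p$ and of the set of triples $(\gamma,i,j)$ such that some arc of color $\gamma$ goes from cell $i$ to cell $j$.

Two disjoint intervals are \emph{linked} if an arc has one end in each of them. A \emph{merge sequence} is a sequence $\mathcal P_{|L|},\dots ,\mathcal P_1$ of partitions of $L$ into intervals, where $\mathcal P_{|L|}$ consists of singletons and $\mathcal P_{s-1}$ is obtained by merging two consecutive intervals of $\mathcal P_s$. It has \emph{width} at most $d$ if, in each partition, every interval is linked to at most $d$ others. Our intermediate problem is the following, where each position has its own variable.

\begin{quote}
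\PR{}:\\
\textbf{Input}: A word $L$, a merge sequence of width at most $d$, a profile $\pi$ of a set of $p$ positions.\\
\textbf{Parameter}: $p+d$.\\
\textbf{Output}: A monotone circuit for the sum of $x^P$ over all sets $P$ with profile $\pi$.
\end{quote}

In the rest of this section we associate a word to our instance, we construct a merge sequence of bounded width, and we show that multicuts are recognized by their profiles.

\subsection{The tour}

F\"urer and Raghavachari~\cite{FR} compute in polynomial time a spanning tree $T$ of $G$, of maximum degree $\delta$ say, and a nonempty set $X$ of vertices of degree at least $\delta-1$ in $T$, such that no edge of $G$ joins distinct components of $T\setminus X$. As $X$ spans at most $|X|-1$ edges of $T$, the graph $G\setminus X$ has at least $(\delta-3)|X|+2$ components.

\begin{lemma}\label{degree}
There is a bounded number $\Delta$ such that we can either reduce the instance or find a spanning tree of maximum degree at most $\Delta$.
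\end{lemma}

\begin{proof}
Let $b=b(k)$ and $\Delta=3+2b+b2^{4b}$. Assume that $\delta>\Delta$. By Lemma~\ref{unbreakable}, it suffices to find a $k$-unbreakable set of size at least $b$.

We build a graph $H$ on $X$, starting without edges and considering the components of $G\setminus X$ one by one. If a component has two neighbors which are not yet adjacent in $H$, we join them, and we say that the component is \emph{used} by this edge. The neighborhood of an unused component is thus a nonempty clique of $H$.

Assume that $H$ has a $b$-connected subgraph $H'$. Such a subgraph can be found in polynomial time, by splitting repeatedly along separators of size less than $b$. A vertex of a small set $Z$ is either a vertex of $X$, or lies in a component used by at most one edge. Since $b>k$, the graph $H'$ remains connected when we delete the at most $k$ corresponding vertices and edges. Hence $V(H')\setminus Z$ lies in one component of $G\setminus Z$, and $V(H')$ is the required set.

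Otherwise, by Mader's theorem~\cite{Mader}, every subgraph of $H$ has average degree less than $4b$. So $H$ has fewer than $2b|X|$ edges and at most $2^{4b}|X|$ nonempty cliques. More than $b2^{4b}|X|$ components are unused, hence $b$ of them have the same neighborhood $K$. Let $W$ consist of one vertex from each of these, and let $Z$ be small. If $K\subseteq Z$, each component of $G\setminus Z$ contains at most one vertex of $W$. If not, all but at most $k$ vertices of $W$ are connected in $G\setminus Z$ to a fixed vertex of $K\setminus Z$. Thus $W$ is $k$-unbreakable.
\end{proof}

Walking around such a tree gives a walk of $G$, the \emph{tour}, in which every vertex occurs at least once and at most $\Delta$ times.

\subsection{The word of the instance}

We replace each occurrence of a vertex $v$ in the tour by a \emph{block}, delimited by two positions called \emph{brackets} of $v$. Between the brackets of the first block of $v$, we insert one position, called a \emph{slot}, for each edge and each request incident to $v$. The slots of the edges $vu$ are sorted according to the first occurrence of $u$ in the tour. The other blocks contain no slot.

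The arcs are of three kinds. An \emph{edge arc} joins the two slots of an edge, a \emph{request arc} joins the two slots of a request, and a \emph{tie} joins a bracket of $v$ to the next bracket of $v$. The four colors record the kind of an arc and, for an edge arc, whether the edge is original. Every position is an end of at most two arcs.

The \emph{walk} of an interval is the part of the tour formed by the blocks which it meets. Observe that an interval which meets a block, but contains neither of its brackets, lies inside the slots of this block.

An \emph{$N$-grid} of a given kind consists of disjoint intervals $A_1<\dots <A_N$, the \emph{rows}, and disjoint intervals $B_1<\dots <B_N$, the \emph{columns}, with an arc of this kind from $A_i$ to $B_j$ for all $i,j$. From now on we fix
$$N=\max\{\,3\Delta\, b(3k\Delta),\ 2k\,h(2k\Delta+1)+1\,\}.$$

\begin{lemma}\label{grid}
Given an $N$-grid of any kind, we can reduce the instance.
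\end{lemma}

\begin{proof}
Assume first that the grid consists of request arcs. Choose an arc from $A_i$ to $B_j$, and let $u_{ij}$ and $v_{ij}$ be the vertices of its tail and its head. These requests are distinct. The vertices of a small set $Z$ have at most $2k\Delta$ brackets. If a row contains none of them, then either its walk avoids $Z$, or it lies inside the block of a vertex of $Z$. In both cases, a component of $G\setminus Z$ contains all or none of the vertices $u_{ij}$ of this row. The same holds for columns, so Lemma~\ref{reqgrid} applies with $q=2k\Delta$.

Assume now that the grid consists of edge arcs or of ties.

\begin{claim}\label{three}
Every block meets at most three rows and at most three columns.
\end{claim}

\begin{proof}
It suffices to show that at most one row lies inside the slots of a vertex $v$. The argument for columns is symmetric. For ties this is clear, since every row contains a bracket. For edge arcs, assume that two rows $A_i<A_{i'}$ lie inside the slots of $v$. Consider an arc from $A_i$ to $B_2$ and an arc from $A_{i'}$ to $B_1$. They represent distinct edges $vu$ and $vu'$. By the order of the slots, the first block of $u$ precedes the first block of $u'$. But the former meets $B_2$ and the latter meets $B_1$, a contradiction.
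\end{proof}

Thus each vertex belongs to the walks of at most $3\Delta$ rows and at most $3\Delta$ columns. Choosing one vertex in the walk of each row gives a set $W$ of at least $N/(3\Delta)\geq b(3k\Delta)$ distinct vertices. A small set $Z$ meets the walks of at most $3k\Delta$ rows and columns of each sort. As $N>3k\Delta$, the walk of some column avoids $Z$. This walk is adjacent to, or intersects, the walk of every row. Hence all but at most $3k\Delta$ vertices of $W$ lie in one component of $G\setminus Z$. So $W$ is $3k\Delta$-unbreakable, and Lemma~\ref{unbreakable} applies.
\end{proof}

\subsection{Merging intervals}

We need the theorem of Marcus and Tardos~\cite{MT}, in the algorithmic form of~\cite{GM}. Let $c_N=N^4\binom{N^2}{N}$. Given an $s\times s$ matrix with more than $2c_Ns$ nonzero entries, one can divide its rows and its columns into $N$ intervals each, in polynomial time, so that all the $N^2$ resulting submatrices are nonzero.

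\begin{theorem}\label{width}
After a sequence of reductions, taking FPT time in total, we obtain an instance together with a merge sequence of bounded width of its word.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{degree} and form the word. Let $d=36c_N$. In the partition into singletons, every interval is linked to at most two others. As long as possible, we merge two consecutive intervals whose union is linked to at most $d$ other intervals. This does not increase the number of links of any other interval. If a single interval remains, we are done.

Otherwise we are stuck with $s\geq 2$ intervals. They contain $\lfloor s/2\rfloor\geq s/3$ disjoint pairs of consecutive intervals, and the union of each pair is linked to more than $d$ others. So there are more than $ds/6$ linked pairs of intervals. More than $ds/18=2c_Ns$ of them are linked by arcs of the same kind. Consider the $s\times s$ matrix recording which intervals send an arc of this kind to which. The theorem of Marcus and Tardos gives an $N$-grid, and we reduce the instance by Lemma~\ref{grid}.

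After each reduction we start again, with a new tree and a new word. The number of reductions is polynomial.
\end{proof}

\subsection{Multicuts and profiles}

For a set $Z$ of vertices, let $P(Z)$ be the set of all their brackets. If $Z$ is small, then $|P(Z)|\leq 2k\Delta$.

\begin{lemma}\label{read}
The profile of a set $P$ of brackets determines whether $P=P(Z)$ for some $Z$. If so, it also determines the size of $Z$, whether $Z$ is a multicut, whether it is a minimal one, and the isomorphism type of the graph formed on $Z$ by the original edges.
\end{lemma}

\begin{proof}
The ties join the brackets of each vertex into a path. Hence $P$ is of the form $P(Z)$ if and only if no tie joins an odd cell and an even cell.

Assume that $P=P(Z)$. The ties between odd cells tell which of them belong to the same vertex of $Z$. The cell $4i+2$ is the interior of the block delimited by the cells $4i+1$ and $4i+3$. So the profile tells which cells make up the blocks of each vertex of $Z$. Each remaining cell, numbered $4i$, is a possibly empty sequence of consecutive blocks, whose walk avoids $Z$.

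Form a graph $Q$ with one node for each vertex of $Z$ and one node for each cell $4i$. Two nodes are adjacent if an edge arc or a tie joins their cells. This graph is determined by the profile. Let $Z'\subseteq Z$. Every nonempty node represents a connected subgraph of $G$, every edge of $G$ is represented by an arc, and the blocks of a vertex are connected by ties. Hence, ignoring empty cells, the components of $Q\setminus Z'$ correspond to those of $G\setminus Z'$. Therefore $Z'$ is a multicut if and only if no request arc has both ends in one component of $Q\setminus Z'$. The profile thus determines which subsets of $Z$ are multicuts. The original edges inside $Z$ are given by the colors of the arcs.
\end{proof}

\section{\PR{} is FPT}\label{sec:dp}

\begin{theorem}\label{dp}
\PR{} can be solved in time $g(p,d)|L|^{O(1)}$, for a computable function $g$.
\end{theorem}

\begin{proof}
The case $p=0$ is trivial. For $p\geq 1$, the idea is to follow the intervals which contain elements of $P$. Groups of such intervals with no link between them can be treated independently, once we know in which cells their neighbors lie. A \emph{state} consists of:
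\begin{enumerate}
\item a partition $\mathcal P_s$, and a nonempty set $\mathcal K$ of its intervals which is connected by links,
\item for each $I\in\mathcal K$, integers $a_I\geq 0$ and $p_I\geq 1$, with $a_I+p_I\leq p$ and $\sum_{I\in\mathcal K}p_I\leq p$,
\item for each interval $J\in\mathcal P_s\setminus\mathcal K$ linked to a member of $\mathcal K$, an integer $c_J\in\{0,\dots ,2p\}$,
\item a set $\tau$ of triples $(\gamma,i,j)$, where $\gamma$ is a color and $0\leq i,j\leq 2p$.
\end{enumerate}
The graph of links has maximum degree at most $d$. So there are at most $g'(p,d)|L|^2$ states, for a computable $g'$, and they are easily listed.

Consider a set $Q\subseteq\bigcup\mathcal K$ with exactly $p_I$ elements in each $I\in\mathcal K$. It defines a numbering of positions. A position of $I\in\mathcal K$, preceded in $I$ by $j$ elements of $Q$, has number $2(a_I+j)+1$ if it belongs to $Q$, and number $2(a_I+j)$ otherwise. All positions of a neighbor $J$ have number $c_J$. Every arc with at least one end in $\bigcup\mathcal K$ then gives a triple, consisting of its color and the numbers of its tail and its head. We say that $Q$ \emph{realizes} the state if the set of these triples is $\tau$.

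The polynomial of a state is the sum of $x^Q$ over the sets $Q$ realizing it. The required output is the polynomial of the state on $\mathcal P_1$ with $\mathcal K=\{L\}$, $a_L=0$, $p_L=p$, and the triples of $\pi$.

For a state on the partition into singletons, the only candidate is $Q=\bigcup\mathcal K$, so the polynomial is a monomial or zero. Consider now a state on $\mathcal P_{s-1}$. Let $I$ be the interval obtained by merging two intervals $I'<I''$ of $\mathcal P_s$.

If $I\notin\mathcal K$, we keep the same data on $\mathcal P_s$, and give the number $c_I$ to each of $I',I''$ which is linked to $\mathcal K$. The polynomial is unchanged.

If $I\in\mathcal K$, we classify the sets $Q$ according to $p'=|Q\cap I'|$. For a fixed $p'$, replace $I$ by $I'$ and $I''$, with
$$a_{I'}=a_I,\qquad p_{I'}=p',\qquad a_{I''}=a_I+p',\qquad p_{I''}=p_I-p'.$$
If one half $J\in\{I',I''\}$ has $p_J=0$, remove it from the set and give it the number $c_J=2a_J$. This preserves the numbering. Let $\mathcal K_1,\dots ,\mathcal K_r$ be the components, for the links of $\mathcal P_s$, of the resulting set of intervals. An interval outside $\mathcal K_j$ and linked to it is either the removed half or a former neighbor of $\mathcal K$, so it has a number. Hence $\mathcal K_j$ and any set of triples $\tau_j$ define a state on $\mathcal P_s$. Let $F_j(\tau_j)$ be its polynomial.

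An arc with an end in $\bigcup\mathcal K$ meets at most one of the sets $\bigcup\mathcal K_j$. If it meets none, then each of its ends lies in the removed half or in a former neighbor of $\mathcal K$. These arcs give a set $\tau_0$ of triples which does not depend on $Q$. A set $Q$ corresponds to exactly one choice of $\tau_1,\dots ,\tau_r$ and of one set realizing each of the $r$ states. The contribution of $p'$ is therefore
$$\sum_{\tau_0\cup\tau_1\cup\dots\cup\tau_r=\tau}\ \prod_{j=1}^rF_j(\tau_j),$$
where the sum is over $\tau_1,\dots ,\tau_r$. Since $r\leq p$, the number of terms depends only on $p$. These recurrences use only additions and multiplications, so they form the required circuit.
\end{proof}

\section{All the small multicuts}\label{sec:cons}

\subsection{The circuit}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{width}. Let $G'$ be the reduced graph and $B$ be the set of bypassed vertices. By Section~\ref{sec:pre}, a small set $Z$ is a multicut of the input if and only if $Z\setminus B$ is a multicut of the reduced instance. Moreover, both instances have the same minimal small multicuts.

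The number of profiles of sets of at most $2k\Delta$ positions is bounded. For each of them we build the circuit of Theorem~\ref{dp}. We substitute $x_v$ for the variable of the first bracket of $v$, the constant $1$ for the other brackets, and $0$ for the slots. The monomial of $P(Z)$ becomes $x^Z$. By Lemma~\ref{read}, summing over suitable profiles gives a circuit for the sum $M'_i$ of $x^Z$ over the multicuts of $G'$ of size exactly $i$, for each $i\leq k$. Then
$$M_k(G,R)=\sum_{i+j\leq k}M'_i\;e_j,$$
where $e_j$ is the elementary symmetric polynomial of degree $j$ in the variables of $B$. The polynomials $e_0,\dots ,e_k$ have a monotone circuit of size $O(kn)$.

For the last statement, we sum over the profiles of the minimal small multicuts whose original edges form a graph of $\mathcal G$.

Finally, we count by setting all the variables to $1$. Before the substitutions, each gate computes a sum of distinct monomials of bounded degree. Hence all the integers involved have at most $f(k)\log n$ bits.
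\end{proof}

A monotone circuit can be evaluated in any commutative semiring. This gives the following.

\begin{corollary}\label{apps}
The following tasks are FPT with parameter $k$:
\begin{enumerate}
\item counting the multicuts, or the minimal multicuts, of size exactly $k$,
\item sampling a small multicut uniformly at random (in expected FPT time),
\item finding a small multicut of minimum weight, for arbitrary integer weights and with some vertices forbidden,
\item finding a small multicut which induces a graph of a fixed decidable hereditary class.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), subtract the counts for $k$ and $k-1$. For (2), evaluate the circuit with all variables equal to $1$ and go down from the output. Follow both inputs of a product, and one input of a sum, chosen with probability proportional to its value. For (3), evaluate the circuit in the $(\min,+)$ semiring, giving weight $+\infty$ to forbidden vertices, and trace back an optimum. For (4), observe that if there is a solution, then there is one which is a minimal multicut.
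\end{proof}

\subsection{First-order questions}

A \emph{contraction sequence} of a binary structure starts with the partition into singletons and merges two parts at a time. Two parts are \emph{homogeneous} if each binary relation holds for all or for none of the pairs from one part to the other, in each direction. The sequence has width at most $d$ if every part is, at all times, homogeneous to all but at most $d$ other parts.

\begin{proof}[Proof of Theorem~\ref{logic}]
Take the word of Theorem~\ref{width}, and append one position without arcs for each bypassed vertex. Identify every other vertex with its first bracket. The relations of $\mathbb A$ are the order, the four colors of arcs, and unary predicates marking the vertices of $G$ and the bypassed vertices. Two intervals which are not linked are homogeneous. So the merge sequence, followed by the merging of the appended positions, is a contraction sequence of bounded width.

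Let $Z$ consist of those $z_i$ which were not bypassed. Each element of $P(Z)$ is reached from some $z_i$ by following fewer than $2\Delta$ ties, so these elements are first-order definable. The existence of an arc of a given color between two given cells is a first-order statement about them. By Lemma~\ref{read}, we can take for $\mu$ a disjunction over a bounded number of profiles.
\end{proof}

Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW} proved that a first-order sentence $\varphi$ can be decided in time $g(|\varphi|,d)n^{O(1)}$ on a binary structure with unary predicates, given a contraction sequence of width $d$. We deduce the following.

\begin{corollary}\label{fo}
Let $\varphi$ be a first-order sentence on the vertices of $G$ which uses equality, arbitrary unary predicates, and the predicate ``$\{z_1,\dots ,z_k\}$ is a multicut''. Deciding $\varphi$ is FPT with parameter $k+|\varphi|$.
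\end{corollary}

For instance, with parameter $k+\ell$, we can decide whether protecting $\ell$ vertices from deletion rules out all the multicuts of size at most $k$. We can also decide whether some set of $k$ vertices remains a multicut when any $\ell$ of them are restored.

\subsection{Edge-multicuts}

An \emph{edge-multicut} is a set of edges meeting every path between the ends of a request. Subdivide every edge once. The (minimal) edge-multicuts of $G$ are then exactly the (minimal) multicuts consisting of subdivision vertices. We set the variables of the original vertices to $0$, or we mark these vertices with a unary predicate. This gives the circuits for all small edge-multicuts and for the minimal ones, Theorem~\ref{logic}, Corollary~\ref{apps}(1)--(3) and Corollary~\ref{fo} for edges.

Unless $\mathrm{FPT}=\mathrm{W}[1]$, two natural extensions of Theorem~\ref{main} fail. If requests are triples of vertices which must not remain in one component, the decision problem is already W[1]-hard~\cite{BHML}. In directed graphs, the weighted problem is W[1]-hard with two requests~\cite{HJL}. We leave open whether \CM{} can be solved in time $2^{k^{O(1)}}n^c$, and whether the directed $st$-cuts of size at most $k$ admit a circuit as in Theorem~\ref{main}.

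\end{document}
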